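\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\rc}{\mathrm{rc}}
\DeclareMathOperator{\Pole}{Pole}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Curve-rational functions and generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a function on an open or semialgebraic set of real points of
an algebraic variety. Koll\'ar, Kucharz and Kurdyka proved that if $f$
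is continuous and rational on every algebraic curve, then it is
continuous and hereditarily rational. We give a short proof of this
theorem. Its main step, an induction on transcendence degree, shows that
$f(x)$ lies in the field generated by the coordinates of $x$ over a
fixed countable field. No theorem on separately analytic, separately
algebraic or separately rational functions is needed. The same argument
proves the companion theorem on arc-rational functions.
\end{abstract}

\section{Introduction}\label{sec-1}

Real algebraic varieties are understood to be reduced quasi-projective
schemes over $\R$, not necessarily irreducible, and subvarieties are
closed. The real locus $X(\R)$ of such a variety carries the Euclidean
topology. It lies in an affine open subset of $X$, so we shall always
take $X$ to be a subvariety of $\A^n$, with coordinates
$T=(T_1,\dots,T_n)$. An open subset of $X(\R)$ is \emph{smooth} if it
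misses the singular locus $\Sing(X)$. For a rational function $R$ on
$X$, we write $\Pole(R)$ for the set where $R$ is not regular.

We are concerned with the following notions, which come from \cite{KN}
and \cite{KKK}.

\begin{definition}\label{def-1-1}
Let $W\subset X(\R)$ be a subset with Zariski closure $Y$. A function
$f\colon W\to\R$ is
\begin{itemize}[nosep]
\item \emph{rational} if, for some dense Zariski open set
$Y^0\subset Y$, it agrees on $W\cap Y^0$ with a regular function
on~$Y^0$;
\item \emph{hereditarily rational} if $f|_{W\cap Z}$ is rational for all
subvarieties $Z\subset X$;
\item \emph{curve-rational} if $f|_{W\cap C}$ is continuous and rational
for all irreducible curves $C\subset X$;
\item \emph{arc-rational} if, for all irreducible curves $C\subset X$,
each point of $W\cap C$ has an open neighborhood in $W\cap C$ on which
$f$ is continuous and rational.
\end{itemize}
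\end{definition}

Our purpose is to give a simple proof of the main theorem of Koll\'ar,
Kucharz and Kurdyka \cite[Theorem~1.7]{KKK}.

\begin{theorem}\label{th-1-2}
Suppose that $X$ is a real algebraic variety and that $W\subset X(\R)$
is open or semialgebraic. Then these two properties of a function
$f\colon W\to\R$ are equivalent:
\begin{enumerate}[label=\normalfont(\alph*),nosep]
\item $f$ is continuous and hereditarily rational;
\item $f$ is curve-rational.
\end{enumerate}
\end{theorem}

With a small addition, the proof also gives the version for arcs
\cite[Theorem~1.10]{KKK}.

\begin{theorem}\label{th-1-3}
Suppose that $X$ is a real algebraic variety and that $U\subset X(\R)$
is open, smooth and connected. Then these two properties of a function
$f\colon U\to\R$ are equivalent:
\begin{enumerate}[label=\normalfont(\alph*),nosep]
\item $f$ is continuous and hereditarily rational;
\item $f$ is arc-rational.
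\end{enumerate}
\end{theorem}

The difficult point is rationality. In \cite{KKK}, the function is first
shown to be Nash on some open set. This rests on the theorem of Siciak
\cite{Si} and B\l ocki \cite{Bl} on separately analytic functions,
together with a theorem on separately algebraic functions from
\cite{BM}. Bertini's theorem then makes the Nash function rational. The
resulting formula is continued along chains of arcs, and a second
application of Bertini's theorem matches the formulas on different
connected components.

For affine spaces and products there are more algebraic theorems of
Hartogs type; see Palais \cite{Pa}, \cite[Section~5]{KKK}, Gryszka and
Gwo\'zdziewicz \cite{GG}, Liu \cite{Li}, and Banecki \cite{Ba}, who also
treats separately Nash functions. On a general variety, however,
rationality along a grid of curves does not imply rationality
\cite[Example~5.4]{KKK}. We also mention a Hartogs type theorem for
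constructible functions announced by Kucharz and Kurdyka \cite{KK},
whose proof we have not seen.

We look instead at one value of $f$ at a time, and ask in which subfield
of $\R$ it lies. The idea is already visible in the plane.

\begin{example}\label{ex-1-4}
Let $f\colon\R^2\to\R$ be curve-rational, and take a countable field
$k\subset\R$ with $f(k^2)\subset k$. A rational function of one variable
that takes values in a field $K$ at infinitely many points of $K$ can be
written with coefficients in $K$. On horizontal lines this gives
$f(x_1,b)\in k(x_1)$ for $x_1\in\R$ and $b\in k$. On vertical lines it
then gives $f(x_1,x_2)\in k(x_1,x_2)$. If $x_1,x_2$ are algebraically
independent over $k$, the single number $f(x_1,x_2)$ therefore
determines a rational function of two variables. That function turns out
to represent~$f$.
\end{example}

Section~\ref{sec-2} carries this out on any smooth open set, connected
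or not. Theorem~\ref{th-1-2} is deduced in Section~\ref{sec-3}, and
Theorem~\ref{th-1-3} in Section~\ref{sec-4}. We use only textbook facts
on field extensions, smooth points and semialgebraic sets, including the
curve selection lemma.

Several of the tools are borrowed. Generic points are taken in the sense
of Weil \cite{We}, and the countable field comes from the usual
L\"owenheim--Skolem construction. Lemma~\ref{lem-2-2} is a form of the
classical field-theoretic Bertini lemma of Zariski and Matsusaka. We
prove it directly by restricting power series to a line through a smooth
point; a similar device appears in \cite{GG}, where it is credited to
Kaltofen. The passage to continuity follows \cite[Section~4.1]{KKK}, and
the second half of Theorem~\ref{th-4-1} is a variant of
\cite[Proposition~8]{KN}. What we believe to be new is the use of
subfields in Sections~\ref{sec-2-3} and~\ref{sec-2-4}.

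\section{Functions on smooth open sets}\label{sec-2}

\subsection{The key result}

Throughout this section, $Y\subset\A^n$ is an irreducible real algebraic
variety and $U\subset Y(\R)$ is a nonempty smooth open set, possibly
disconnected.

\begin{theorem}\label{th-2-1}
For every curve-rational function $f\colon U\to\R$ there is an
$R\in\R(Y)$ such that $f=R$ on $U\setminus\Pole(R)$.
\end{theorem}

\subsection{Generic points}

The letters $k$, $K$, $F$ denote subfields of $\R$. We write $K^{\rc}$
for the field of real numbers algebraic over $K$. Thus $K$ is real
closed exactly when $K=K^{\rc}$.

For $x\in\R^n$, let $V_K(x)\subset\A^n$ be the real variety defined by
all the polynomials in $K[T]$ that vanish at $x$. Its coordinate ring is
$K[x]\otimes_K\R$. When $V=V_K(x)$, we call $x$ a \emph{generic point of
$V$ over $K$}. A polynomial in $K[T]$ then vanishes at $x$ if and only
if it vanishes on $V$. We say that $T_1,\dots,T_d$ are \emph{local
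coordinates} on $V$ at a point if the projection
$(T_1,\dots,T_d)\colon V\to\A^d$ is \'etale there. This is a Zariski
open condition.

We need four standard facts. In the first three, $V=V_K(x)$ and
$d=\trdeg_KK(x)$.
\begin{enumerate}[label=(G\arabic*)]
\item $V$ has dimension $d$. If $x_1,\dots,x_d$ is a transcendence basis
of $K(x)$ over $K$, then $T_1,\dots,T_d$ are local coordinates on $V$ at
$x$. In particular, $V$ is smooth at $x$.

\item If $K$ is algebraically closed in $K(x)$, for instance if $K$ is
real closed, then $V$ is irreducible. In that case let
$K(V)\subset\R(V)$ be the subfield generated by $K$ and the coordinates.
Its elements are regular at $x$, and evaluation at $x$ is an isomorphism
$K(V)\to K(x)$.

\item If $K$ is real closed, then $x$ is a limit of points of
$V(\R)\cap K^n$.

\item If $K$ is countable and $Y$ is defined by polynomials over $K$,
then $U$ contains a generic point of $Y$ over $K$.
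\end{enumerate}

The first two hold because, in characteristic zero, algebraic extensions
are separable, and an extension in which the ground field is
algebraically closed is regular \cite[Chapter~VIII]{La}. For (G3),
number the coordinates as in (G1). Each $x_j$ satisfies an equation
$P_j(x_1,\dots,x_d,x_j)=0$ over $K$ whose leading coefficient in the
last variable is nonzero at $x$, hence near $x$. So a point of $V(\R)$
near $x$ lies in $K^n$ as soon as its first $d$ coordinates are
rational. By the implicit function theorem there are such points
arbitrarily close to $x$. For (G4), the same theorem and the
countability of $K$ provide a point $x\in U$ having $\dim Y$ coordinates
algebraically independent over $K$. Then $V_K(x)\subset Y$, and equality
holds by dimension.

The next lemma joins a generic point to a given smooth point by an
irreducible curve.

\begin{lemma}\label{lem-2-2}
Let $k$ be real closed, $x\in\R^n$, and $V=V_k(x)$, with
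$d=\dim V\ge1$. Suppose that $T_1,\dots,T_d$ are local coordinates on
$V$ at a point $a\in V(\R)\cap k^n$. Then $x_1\ne a_1$, and the field
\[
F=k(s_1,\dots,s_d),\qquad\text{where}\quad s_i=\frac{x_i-a_i}{x_1-a_1},
\]
has the following properties:
\begin{enumerate}[label=\normalfont(\arabic*),nosep]
\item $F$ is algebraically closed in $k(x)$, and $C=V_F(x)$ is an
irreducible curve in $V$;
\item $C$ contains the germ of the analytic arc $\gamma$ in $V(\R)$
determined by $\gamma(0)=a$ and $\gamma_i(t)=a_i+s_it$ for $i\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $a=0$. For $p\in k[T]$, write the Taylor series of
$p|_V$ at $a$ as $\sum_m p_m(T_1,\dots,T_d)$, with $p_m$ a form of
degree $m$. Its coefficients lie in $k$, since they arise by implicit
differentiation from equations over $k$. As $V$ is irreducible, the
series is zero if and only if $p|_V=0$, that is, if and only if
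$p(x)=0$. In particular, $x_1,\dots,x_d$ are algebraically independent
over $k$. Hence $x_1\neq0$, $s_1=1$, the numbers $s_2,\dots,s_d$ are
algebraically independent over $k$, and $k(x)=F(x)$ has transcendence
degree $1$ over $F$.

We have
\[
p(\gamma(t))=\sum_m p_m(1,s_2,\dots,s_d)\,t^m\in F[[t]],
\]
and the coefficient of $t^m$ vanishes only if $p_m=0$. So
$p(x)\mapsto p(\gamma(t))$ is well defined and injective, and it extends
to an embedding of fields
\[
\iota\colon k(x)\to F((t)).
\]
Since $\iota(s_i)=s_it/t=s_i$, this embedding is the identity on $F$.
But $F$ is algebraically closed in $F((t))$, hence also in $k(x)$, and
(1) follows from (G1) and (G2). Applying $\iota$ to the equations of $x$
over $F$ gives (2).
\end{proof}

\subsection{The field of a value}\label{sec-2-3}

In this subsection we assume only that $f\colon U\to\R$ has the
following property, called regularity on smooth algebraic arcs in
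\cite{KKK}.
\begin{itemize}
\item[$(*)$] If $C\subset Y$ is an irreducible curve and $x\in U$ is a
smooth point of $C$, then $f$ agrees near $x$ on $C(\R)$ with a function
$f_{C,x}\in\R(C)$ that is regular at $x$.
\end{itemize}
Curve-rational and arc-rational functions satisfy $(*)$, because a
rational function on a curve is regular at any smooth real point near
which it is bounded.

Call a field $K\subset\R$ \emph{stable} if it is real closed, $Y$ is
defined by polynomials over $K$, and $f(U\cap K^n)\subset K$.

\begin{lemma}\label{lem-2-3}
Let $K$ be stable, and let $x\in U$ be a point for which $C=V_K(x)$ is a
curve. Then $f_{C,x}\in K(C)$, and consequently $f(x)\in K(x)$.
\end{lemma}

\begin{proof}
By (G1) and (G2), the curve $C\subset Y$ is irreducible and smooth at
$x$. Write $f_{C,x}=p/q$ with $p,q\in\R[T]$ and $q(x)\ne0$. Since
$x\notin K^n$, (G3) gives an infinite set
$E\subset U\cap C(\R)\cap K^n$ such that
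\[
q(b)\ne0\quad\text{and}\quad q(b)f(b)=p(b)\qquad\text{for all } b\in E.
\]
Fix $b_0\in E$ and a $K$-linear map $\lambda\colon\R\to K$ with
$\lambda(q(b_0))\ne0$. Applying $\lambda$ to the coefficients of $p$ and
$q$, we get polynomials $p^\lambda,q^\lambda\in K[T]$ with
$q^\lambda(b_0)\ne0$. For $b\in E$ we have $f(b)\in K$, and therefore
$q^\lambda(b)f(b)=p^\lambda(b)$. Thus $q^\lambda f_{C,x}-p^\lambda$ has
infinitely many zeros on $C$, and $f_{C,x}=p^\lambda/q^\lambda$.
\end{proof}

\begin{lemma}\label{lem-2-4}
There is a countable stable field. Moreover, every real closed field
$K\subset\R$ that contains a stable field $k$ is stable.
\end{lemma}

\begin{proof}
Let $K_0$ be a countable field over which $Y$ is defined. Obtain
$K_{j+1}$ from $K_j$ by adjoining the countable set $f(U\cap K_j^n)$ and
taking the real closure. The union of the $K_j$ is countable and stable.

For the second assertion, let $x\in U\cap K^n$; we must show that
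$f(x)\in K$. Suppose first that $\trdeg_kK\le1$. Then either $x\in k^n$
or $V_k(x)$ is a curve, so $f(x)\in k(x)\subset K$ by stability of $k$
or by Lemma~\ref{lem-2-3}. In general, this special case shows
successively that all the fields
\[
k\subset k(x_1)^{\rc}\subset k(x_1,x_2)^{\rc}\subset\dots\subset
k(x)^{\rc}
\]
are stable. Hence $f(x)\in k(x)^{\rc}\subset K$.
\end{proof}

\begin{proposition}\label{prop-2-5}
If $k$ is stable, then $f(x)\in k(x)$ for every $x\in U$.
\end{proposition}

\begin{proof}
We may assume that $x\notin k^n$ and that $x_1,\dots,x_d$ is a
transcendence basis of $k(x)$ over $k$. Put $z=(x,f(x))\in\R^{n+1}$. By
Lemma~\ref{lem-2-4} we have $f(x)\in k(x)^{\rc}$, so $x_1,\dots,x_d$ is
also a transcendence basis of $k(z)$. By (G1) and (G3), the variety
$V_k(z)$ has a point $a\in k^{n+1}$ at which $T_1,\dots,T_d$ are local
coordinates. Lemma~\ref{lem-2-2}, applied to $z$ and $a$, gives a field
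$F$ with
\[
k\subset F\subset k(x),\qquad \trdeg_Fk(x)=1,\qquad
F\text{ algebraically closed in }k(z).
\]
The field $K=F^{\rc}$ is stable and $V_K(x)$ is a curve, so
$f(x)\in K(x)$ by Lemma~\ref{lem-2-3}. By the primitive element theorem,
\[
f(x)=c_0+c_1\alpha+\dots+c_{m-1}\alpha^{m-1},\qquad c_i\in k(x),
\]
for some $\alpha\in K$ of degree $m$ over $F$. The minimal polynomial of
$\alpha$ over $F$ remains irreducible over $k(z)$, since the
coefficients of any monic factor are algebraic over $F$. Thus
$1,\alpha,\dots,\alpha^{m-1}$ are linearly independent over $k(z)$. That
field contains $f(x)$ and all the $c_i$, so $f(x)=c_0$.
\end{proof}

\subsection{From one value to all values}\label{sec-2-4}

\begin{proof}[Proof of Theorem~\ref{th-2-1}]
We may assume that $d=\dim Y\ge1$. Fix a countable stable field $k$. If
$x\in U$ is a generic point of $Y$ over $k$, then by
Proposition~\ref{prop-2-5} and (G2) there is a unique $R_x\in k(Y)$ with
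$R_x(x)=f(x)$.

\begin{claim}
Let $k'\supset k$ be real closed, and let $x\in U$ be a generic point of
$Y$ over $k'$, hence also over $k$. Then $f(a)=R_x(a)$ for every
$a\in U\setminus\Pole(R_x)$ with coordinates in $k'$.
\end{claim}

Renumber so that $T_1,\dots,T_d$ are local coordinates on $Y$ at $a$.
Let $F$, $C$ and $\gamma$ be given by Lemma~\ref{lem-2-2}, applied over
$k'$. The field $K=F^{\rc}$ is stable, and $V_K(x)=C$ because $V_K(x)$
is a curve contained in the irreducible curve $C$. The restriction
$R_x|_C$ belongs to $K(C)$, and so does $f_{C,x}$ by
Lemma~\ref{lem-2-3}. They have the same value at $x$, so (G2) gives
\begin{equation}\label{eq-1}
f_{C,x}=R_x|_C.
\end{equation}
Since $f$ is curve-rational, it agrees with a single element of $\R(C)$
at all but finitely many points of $U\cap C$, and this element must be
$f_{C,x}$. Hence $f(\gamma(t))=R_x(\gamma(t))$ for small $t\ne0$. As $f$
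is continuous on $U\cap C$, letting $t\to0$ proves the Claim.

Using (G4), fix a generic point $w\in U$ of $Y$ over $k$, and put
$R=R_w$. Given $y\in U\setminus\Pole(R)$, choose a generic point
$x\in U$ of $Y$ over the countable field $k'=k(w,y)^{\rc}$. By (G2),
$R_x$ is regular at $w$. The Claim with $a=w$ gives $R_x(w)=f(w)$, so
$R_x=R$ by uniqueness. The Claim with $a=y$ now gives $f(y)=R(y)$.
\end{proof}

\section{Curve-rational functions}\label{sec-3}

\subsection{Continuity}

\begin{lemma}\label{lem-3-1}
Let $W\subset X(\R)$ be open or semialgebraic, and let $f\colon W\to\R$
be hereditarily rational. If $f|_{W\cap C}$ is continuous for every
irreducible curve $C\subset X$, then $f$ is continuous.
\end{lemma}

\begin{proof}
Outside a subvariety $Z$ of smaller dimension than the Zariski closure
of $W$, the function $f$ agrees with a regular function, and
$f|_{W\cap Z}$ is again hereditarily rational. By induction on
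dimension, $f$ is semialgebraic on each semialgebraic subset of $W$.

Suppose that $f$ is discontinuous at $x$, and take a semialgebraic
neighborhood $B$ of $x$ in $W$. For some $\varepsilon>0$, the point $x$
lies in the closure of the semialgebraic set
\[
E=\{y\in B : |f(y)-f(x)|\ge\varepsilon\}.
\]
The curve selection lemma \cite[Theorem~2.5.5]{BCR} gives a continuous
semialgebraic path $\delta\colon[0,1]\to\R^n$ with $\delta(0)=x$ and
$\delta((0,1])\subset E$. The Zariski closure of its image has dimension
one \cite[Section~2.8]{BCR}. Some irreducible component $C$ of this
closure contains a sequence of points of $E$ tending to $x$. Then
$f|_{W\cap C}$ is discontinuous at $x$, contrary to the hypothesis.
\end{proof}

\subsection{Hereditary rationality}

\begin{remark}\label{rem-3-2}
To prove that $f\colon W\to\R$ is hereditarily rational, it is enough to
show that $f|_{W\cap Y}$ is rational whenever $Y\subset X$ is an
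irreducible subvariety in which $W\cap Y$ is Zariski dense. Indeed, for
any subvariety $Z$, the irreducible components of the Zariski closure of
$W\cap Z$ are of this kind, and their pairwise intersections may be
discarded.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-1-2}]
Only the implication (b)$\Rightarrow$(a) needs proof. Let $f$ be
curve-rational and let $Y$ be as in Remark~\ref{rem-3-2}. If $W$ is
open, put $Y^0=Y\setminus\Sing(Y)$. If $W$ is semialgebraic, describe it
by sign conditions on finitely many polynomials. In this case obtain
$Y^0$ from $Y\setminus\Sing(Y)$ by removing the zeros of those among
them that do not vanish identically on $Y$. All the signs are then
locally constant on $Y^0(\R)$.

In both cases $U=W\cap Y^0$ is a smooth open subset of $Y(\R)$, and it
is nonempty because $W\cap Y$ is Zariski dense in $Y$.
Theorem~\ref{th-2-1}, applied to $f|_U$, shows that $f|_{W\cap Y}$ is
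rational. So $f$ is hereditarily rational, and it is continuous by
Lemma~\ref{lem-3-1}.
\end{proof}

\section{Arc-rational functions}\label{sec-4}

On a connected set, the local condition $(*)$ is enough for the
conclusion of Theorem~\ref{th-2-1}; compare \cite[Theorem~2.4]{KKK}.

\begin{theorem}\label{th-4-1}
Let $Y$ be an irreducible real algebraic variety, $U\subset Y(\R)$ a
nonempty connected smooth open set, and $f\colon U\to\R$ a function
satisfying $(*)$. Then $f=R$ on $U\setminus\Pole(R)$ for some
$R\in\R(Y)$. Furthermore, $f$ is hereditarily rational.
\end{theorem}

\begin{proof}
We may assume that $d=\dim Y\geq 1$. Where $\pi=(T_1,\dots,T_d)$ gives
local coordinates on $Y$, the preimage of a line is a smooth curve. By
$(*)$, the function $f$ is therefore analytic along every open segment
lifted to $U$ by local coordinates.

Suppose first that $\pi$ gives local coordinates throughout $U$ and maps
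$U$ homeomorphically onto a convex set. The proof of
Theorem~\ref{th-2-1} used more than $(*)$ at only one place, namely to
deduce $f(a)=R_x(a)$ from \eqref{eq-1}. In the present situation,
$\gamma$ extends to a lifted segment $A\subset U$ through both $a$ and
$x$, and $A\subset C$ by analytic continuation. Write $R_x=p/q$ with
$p,q\in\R[T]$ and $q(a)\ne0$. By \eqref{eq-1}, the analytic function
$(qf-p)|_A$ vanishes near $x$. It therefore vanishes at $a$, which is
the required equality.

In general, $U$ is covered by open sets of this kind, each for a
suitable numbering of the coordinates. Two of them that overlap yield
the same element of $\R(Y)$, since their intersection is Zariski dense
in $Y$. As $U$ is connected, the first assertion follows.

For the second, write $R=p/q$ with $p,q\in\R[T]$ and $q|_Y\ne0$. By
Remark~\ref{rem-3-2}, we need only consider an irreducible subvariety
$Z\subset Y$ in which $U\cap Z$ is Zariski dense. Pick $z_0\in U\cap Z$
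and a Zariski open neighborhood $Y^0\subset Y$ of $z_0$ on which, say,
$T_1,\dots,T_d$ are local coordinates. The Taylor series of $q|_Y$ at
$z_0$ is nonzero. So there is a nonzero $v\in\R^d$ such that the regular
vector field $D=\sum_{i\le d}v_i\,\partial/\partial T_i$ on $Y^0$
satisfies $D^jq(z_0)\ne0$ for some $j\ge0$. Let $m\geq0$ be the least
integer for which $D^mq$ is not identically zero on $Z\cap Y^0$.

Take $z\in U\cap Z\cap Y^0$ with $D^mq(z)\ne0$, and let $\eta$ be the
lift through $z$ of $t\mapsto\pi(z)+tv$. Then $q\circ\eta$ has order
exactly $m$ at $t=0$. For small $t\ne0$ it follows that
$q(\eta(t))\neq0$, and so
\[
p(\eta(t))=q(\eta(t))\,f(\eta(t)).
\]
Since $f\circ\eta$ is analytic, comparing the coefficients of $t^m$
gives $f(z)=D^mp(z)/D^mq(z)$. Hence $f|_{U\cap Z}$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-3}]
The implication (a)$\Rightarrow$(b) is immediate. Conversely, let $f$ be
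arc-rational. Being smooth and connected, $U$ lies in one irreducible
component of $X$, so $f$ is hereditarily rational by
Theorem~\ref{th-4-1}. It is also continuous on every irreducible curve,
and Lemma~\ref{lem-3-1} shows that it is continuous.
\end{proof}

\end{document}
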